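\documentclass[letterpaper]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\barGx}{\overline{Gx}}
\newcommand{\barGy}{\overline{Gy}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\dl}[2]{{}^{#1}\cD^{\le #2}}
\newcommand{\dg}[2]{{}^{#1}\cD^{\ge #2}}
\newcommand{\gen}{{\mathrm{gen}}}
\newcommand{\hto}{\hookrightarrow}

\DeclareMathOperator{\alt}{alt}
\DeclareMathOperator{\cod}{cod}
\DeclareMathOperator{\scod}{scod}
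\DeclareMathOperator{\lo}{lo}
\DeclareMathOperator{\hi}{hi}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cHom}{\mathcal{H}\mathit{om}}
\DeclareMathOperator{\cExt}{\mathcal{E}\mathit{xt}}
\DeclareMathOperator{\cRHom}{\mathit{R}\mathcal{H}\mathit{om}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title[A short construction of staggered $t$-structures]{A short construction of staggered $t$-structures for equivariant coherent sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose an affine group scheme $G$ acts on a scheme $X$. Achar showed that an $s$-structure and a perversity on $X$ determine a bounded, nondegenerate $t$-structure on the derived category of equivariant coherent sheaves. We give a short proof of this theorem in its original generality, with no restriction on the number of orbits. Truncation triangles are built by removing one subsheaf at a time from the cohomology of a complex or of its dual, and the obstruction to doing so is killed by the Artin--Rees lemma. The Ext-vanishing axiom for $s$-structures is never used, so the theorem also holds for ``almost $s$-structures.''
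\end{abstract}

\maketitle

\section{Introduction}
\label{sect:intro}

Suppose an affine group scheme $G$ acts on a scheme $X$, and let $\cD$ be the bounded derived category of equivariant coherent sheaves. Deligne's perverse coherent $t$-structure on $\cD$ (see~\cite{bez,ab}) truncates a complex in a degree $p(x)$ that varies with the point $x$. Achar's \emph{staggered $t$-structure}~\cite{a} generalizes it. One assumes that sheaves carry a filtration by ``step,'' called an \emph{$s$-structure}, and one truncates according to the sum of degree and step. The heart can then have finite length, or be self-dual, in cases where the perverse coherent heart cannot; flag varieties~\cite{as} and toric varieties~\cite{t} provide examples. The foundation of the theory is~\cite[Theorem~7.4]{a}, which asserts that this recipe does produce a bounded, nondegenerate $t$-structure.

We know of two earlier approaches. The original proof~\cite[\S\S2--3, 6--8]{a} first shows that $s$-structures pass to subschemes. It obtains orthogonality from a limit of groups $\Hom(Li^*\cF, Ri^!\cG)$ over all thickenings of a closed subset. It then builds truncation triangles over open subsets with the $9$-lemma, extends them to $X$, and corrects the extensions by a further noetherian induction. The second approach, due to Achar and Treumann~\cite{at}, constructs an auxiliary ``baric structure'' on $\cD$ and derives the $t$-structure from that. It requires $G$ to have finitely many orbits. (In that setting it can also handle more general perversities; see~\cite{a:intro}. We do not treat that extension.)

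The proof given here takes place on $X$ itself and deals with one sheaf at a time. To a sheaf $\cM$ and a point $x$ we attach two numbers, $\lo_x\cM$ and $\hi_x\cM$, the lowest and highest steps that occur in $\cM$ near $x$. The main tool is Lemma~\ref{lem:shrink}: a morphism from a sheaf of low step to a complex of high step and finite length at $x$ becomes zero when the source is shrunk away from $x$. We apply this lemma three times.
\begin{itemize}
\item It lets us remove the functors $Li^*$ from the definition of the $t$-structure. An object $\cF$ lies in $\dl p0$ exactly when $k + \hi_x H^k(\cF) \le p(x)$ for all $k$ and $x$.
\item It gives orthogonality, because a morphism that vanishes on the shrunken source factors through a sheaf with smaller support.
\item It lifts a subsheaf $\cA \subset H^k(\cF)$ of low step, after shrinking, to a morphism $\cA[-k] \to \cF$ whose cone has smaller length at $x$.
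\end{itemize}
An elementary inequality for Grothendieck duality shows that the last operation can always be applied either to $\cF$ or to its dual. Truncation triangles therefore exist, by induction on support and length. The most delicate axiom for an $s$-structure, the Ext-vanishing condition~(S9) of~\cite{a}, is not needed.

No result of~\cite{a} or~\cite{at} is assumed in the proof, but several ideas are borrowed. The strategy of working at a generic point, using monotonicity of $p$, and dualizing is Deligne's~\cite[Theorem~1]{bez}. Shrinking a sheaf in place of restricting it to an open set is familiar from his appendix to~\cite{har}. Lemma~\ref{lem:shrink} is a local form of the injective hull argument that Achar gives for closed orbits~\cite[Proposition~10.1]{a}. Section~\ref{sect:duality} condenses the arguments of~\cite[\S6]{a}, and the use of adjunction in Proposition~\ref{prop:aisle} comes from~\cite[Lemma~3.10]{a}. A description of staggered $t$-structures by cohomology objects, and an induction on a numerical invariant, appear in the baric setting in~\cite[\S2]{at}.

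\medskip

Section~\ref{sect:prelim} fixes conventions and states the standard facts we use. Section~\ref{sect:s-struc} recalls the axioms and proves the shrinking lemma, and Section~\ref{sect:duality} proves the duality inequality. The theorem is stated in Section~\ref{sect:orth} and proved there and in Section~\ref{sect:dt}. In Section~\ref{sect:example} we run the construction on the affine line.

\section{Preliminaries}
\label{sect:prelim}

\subsection{Conventions}

Our hypotheses are those of~\cite{a}. The base is a noetherian scheme with a dualizing complex. Over it, $X$ is of finite type, and $G$ is affine, flat, Gorenstein, and of finite type. There are enough locally free coherent sheaves on $X$, both equivariantly and nonequivariantly.

A \emph{sheaf} is an object of the category $\cC$ of equivariant coherent sheaves on $X$, and $\cD = D^{\mathrm b}(\cC)$. We write $H^k$, $\tau^{\le k}$, $\tau^{\ge k}$ for the standard cohomology and truncation functors. Subschemes, open sets, and closed sets are always $G$-invariant, whereas points, stalks, and lengths have their ordinary meaning. Because $G$ is flat, the closure of an invariant subscheme is invariant, and every invariant closed set underlies an invariant subscheme.

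A sheaf on a closed subscheme $i: Z \hto X$ is identified with its direct image. On bounded-above derived categories, $i_*$ has the left adjoint $Li^*$, computed by locally free resolutions.

For classes of objects $\cD_1, \cD_2 \subset \cD$, the class $\cD_1 * \cD_2$ consists of the middle terms of distinguished triangles $\cF_1 \to \cF \to \cF_2 \to$ with $\cF_j \in \cD_j$. This operation is associative~\cite[1.3.10]{bbd}.

\subsection{Sheaves near a point}
\label{subsect:near}

Let $X^\gen$ be the set of generic points of irreducible components of closed subschemes. For $x \in X^\gen$, let $\barGx$ be the smallest closed set containing $x$. Then $x$ is a generic point of $\barGx$, and an open subset of $\barGx$ is dense if and only if it contains $x$. A statement holds \emph{near $x$} if it holds on some open set containing $x$. Supports of sheaves are invariant, so a morphism that is bijective on stalks at $x$ is an isomorphism near $x$.

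For $\cF \in \cD$, let $\ell_x(\cF)$ be the sum of the lengths of the $\cO_x$-modules $H^k(\cF)_x$. We call $\cF$ \emph{finite at $x$} if $\ell_x(\cF) < \infty$. This means that $x$ is either a generic point of $\supp\cF$ or outside it. Any sheaf on a subscheme structure $Z$ on $\barGx$ is finite at $x$. Conversely, let $\cM$ be a sheaf that is finite at $x$, and let $\cI$ be the ideal of $Z$. For large $n$ we have $\cI^n_x\cM_x = 0$, so both $\cM/\cI^n\cM$ and the subsheaf of $\cM$ killed by $\cI^n$ agree with $\cM$ near $x$.

The next lemma is a form of the classical fact that essential extensions do not enlarge supports.

\begin{lem}\label{lem:efface}
Let $\cA$ and $\cM$ be sheaves, and let $f: \cA \to \cM[r]$ be a morphism with $r > 0$. There is an embedding of sheaves $\cM \subset \cN$ such that $f$ factors through $(\cN/\cM)[r-1]$, and such that $\supp \cN' = \supp(\cN' \cap \cM)$ for every subsheaf $\cN' \subset \cN$.
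\end{lem}
\begin{proof}
Represent $f$ by a Yoneda extension $0 \to \cM \to \cN \to \cdots \to \cA \to 0$. The composite $\cA \to \cM[r] \to \cN[r]$ is zero, and it stays zero when we divide $\cN$ by a subsheaf that is maximal among those meeting $\cM$ trivially. After doing so, $f$ factors as required, and every nonzero subsheaf of $\cN$ meets $\cM$ nontrivially. Given $\cN'$, let $\cI$ be the annihilator of $\cN' \cap \cM$. By the Artin--Rees lemma, $\cI^n\cN' \cap \cM = 0$ for large $n$. Hence $\cI^n\cN' = 0$.
\end{proof}

\subsection{Dualizing complexes}
\label{subsect:dualizing}

Fix an equivariant dualizing complex $\omega$; one exists by~\cite[Proposition~1]{bez}. The functor $\D = \cRHom(\cdot,\omega)$ is an antiequivalence of $\cD$ with $\D \circ \D \simeq \mathrm{id}$. It preserves supports and commutes with forgetting the $G$-action.

Let $E_x$ be the injective hull of the residue field of $\cO_x$. By local duality~\cite[V.3.4 and \S V.6]{har}, there is an integer $c = \cod(x)$ such that
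\[
R\Hom(L,\omega_x) \simeq \Hom(L,E_x)[-c]
\]
functorially in the finite-length $\cO_x$-module $L$, and $\Hom(L,E_x)$ has the same length as $L$. When $x$ is understood and $\cM$ is a sheaf that is finite at $x$, we put $\cM^\vee = H^c(\D\cM)$. Thus $\D\cM \simeq \cM^\vee[-c]$ near $x$. If $\cF \in \cD$ is finite at $x$, applying $\D$ to its standard truncation triangles gives
\begin{equation}\label{eqn:dual-coh}
H^{c-k}(\D\cF) \simeq H^k(\cF)^\vee \quad\text{near $x$},
\qquad\text{and hence}\qquad
\ell_x(\D\cF) = \ell_x(\cF).
\end{equation}

Finally, let $\cM$ be a sheaf on a subscheme structure $Z$ on $\barGx$. Composition $\cHom(\cO_Z,\cM) \otimes \cExt^c(\cM,\omega) \to \cExt^c(\cO_Z,\omega)$ is an equivariant morphism
\begin{equation}\label{eqn:pairing}
\cM \otimes \cM^\vee \to \cO_Z^\vee.
\end{equation}
Its stalk at $x$ is the evaluation map $\cM_x \otimes \Hom(\cM_x,E_x) \to \Hom(\cO_{Z,x},E_x) \subset E_x$.

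\section{$s$-structures near a Point}
\label{sect:s-struc}

This section recalls the axioms from~\cite[\S3]{a}, converts them into inequalities at a point, and proves the shrinking lemma.

\begin{defn}
An \emph{almost $s$-structure} on $X$ is a family of strictly full subcategories $\cC_{\le w}, \cC_{\ge w} \subset \cC$, for $w \in \Z$, satisfying the eight conditions below.
\begin{enumerate}
\item[(S1)] $\cC_{\le w}$ is a Serre subcategory; $\cC_{\ge w}$ is stable under subsheaves and extensions.
\item[(S2)] $\cC_{\le w} \subset \cC_{\le w+1}$ and $\cC_{\ge w+1} \subset \cC_{\ge w}$.
\item[(S3)] $\Hom(\cM|_U,\cN|_U) = 0$ for $\cM \in \cC_{\le w}$, $\cN \in \cC_{\ge w+1}$, and $U \subset X$ open.
\item[(S4)] Each sheaf $\cM$ has a subsheaf $\sigma_{\le w}\cM \in \cC_{\le w}$ with $\cM/\sigma_{\le w}\cM \in \cC_{\ge w+1}$.
\item[(S5)] Each sheaf lies in some $\cC_{\le v}$ and in some $\cC_{\ge w}$.
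\item[(S6)] $\cC_{\le v} \otimes \cC_{\le w} \subset \cC_{\le v+w}$.
\end{enumerate}
If $V$ is open in a closed subscheme $Y$, let $\cC(V)_{\le w}$ consist of the restrictions to $V$, up to isomorphism, of those sheaves on $Y$ that lie in $\cC_{\le w}$. Define $\cC(V)_{\ge w}$ likewise. Let $\tilde\cC(Y)_{\ge w}$ consist of the sheaves on $Y$ that restrict into $\cC(V)_{\ge w}$ for some dense open $V \subset Y$. For every $Y$, we require:
\begin{enumerate}
\item[(S7)] $\tilde\cC(Y)_{\ge w}$ is a Serre subcategory of the category of sheaves on $Y$.
\item[(S8)] $\tilde\cC(Y)_{\ge v} \otimes \tilde\cC(Y)_{\ge w} \subset \tilde\cC(Y)_{\ge v+w}$.
\end{enumerate}
\end{defn}

An $s$-structure is an almost $s$-structure that obeys one more axiom,~(S9). From now on, $X$ carries a fixed almost $s$-structure.

By~(S3), any morphism $\cM|_U \to \cN|_U$ sends $(\sigma_{\le w}\cM)|_U$ into $(\sigma_{\le w}\cN)|_U$, and $\sigma_{\le w}\cM$ is the largest subsheaf of $\cM$ belonging to $\cC_{\le w}$. By~(S2) and~(S5), these subsheaves form a finite increasing filtration running from $0$ to $\cM$. By~(S1),
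\begin{equation}\label{eqn:sigma-sub}
\sigma_{\le w}\cM' = \cM' \cap \sigma_{\le w}\cM \qquad\text{for $\cM' \subset \cM$.}
\end{equation}

\begin{defn}
The \emph{lowest} and \emph{highest steps} of a sheaf $\cM$ at $x \in X^\gen$ are
\[
\lo_x\cM = \inf\{w \mid (\sigma_{\le w}\cM)_x \ne 0\},
\qquad
\hi_x\cM = \inf\{w \mid (\sigma_{\le w}\cM)_x = \cM_x\}.
\]
\end{defn}

If $\cM_x \ne 0$, these are integers with $\lo_x\cM \le \hi_x\cM$. Otherwise they are $+\infty$ and $-\infty$, respectively. By the preceding paragraph, they depend only on the isomorphism class of $\cM$ near $x$.

\begin{lem}\label{lem:steps}
Let $x \in X^\gen$, and let $\cM$ and $\cN$ be sheaves.
\begin{enumerate}
\item Suppose $\cM$ is a sheaf on a subscheme structure $Z$ on $\barGx$. Then $\hi_x\cM \le w$ (resp.~$\lo_x\cM \ge w$) if and only if $\cM|_V$ lies in $\cC(V)_{\le w}$ (resp.~$\cC(V)_{\ge w}$) for some dense open $V \subset Z$.\label{it:generic}
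\item If $\cM' \subset \cM$, then $\hi_x\cM = \max\{\hi_x\cM', \hi_x(\cM/\cM')\}$. In addition, $\hi_x(\cM \otimes \cN) \le \hi_x\cM + \hi_x\cN$.\label{it:hi}
\item Suppose $\cM$ and $\cN$ are finite at $x$. Then $\lo_x\cQ \ge \lo_x\cM$ for every quotient $\cQ$ of $\cM$, and $\lo_x(\cM \otimes \cN) \ge \lo_x\cM + \lo_x\cN$.\label{it:lo}
\end{enumerate}
\end{lem}
\begin{proof}
\eqref{it:generic}~If the inequality holds, $\cM$ agrees near $x$ with $\sigma_{\le w}\cM$ (resp.~$\cM/\sigma_{\le w-1}\cM$). Conversely, the inequality holds for objects of $\cC_{\le w}$ (resp.~$\cC_{\ge w}$), and so for any sheaf that agrees with one near $x$.

\eqref{it:hi}~If $\hi_x\cM \le w$, the same bound holds for $\cM'$ by~\eqref{eqn:sigma-sub}, and for $\cM/\cM'$ by functoriality of $\sigma_{\le w}$. Conversely, if it holds for these two sheaves, then by~(S3) neither has a nonzero morphism to $\cM/\sigma_{\le w}\cM$ near $x$. The same is then true of $\cM$, so $\hi_x\cM \le w$. The last assertion follows from~(S6), applied to $\sigma_{\le v}\cM \otimes \sigma_{\le w}\cN$.

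\eqref{it:lo}~By Section~\ref{subsect:near}, we may assume that all these sheaves live on one subscheme structure on $\barGx$. Part~\eqref{it:generic} then reduces the assertions to~(S7) and~(S8).
\end{proof}

To \emph{shrink} a sheaf $\cA$ \emph{away from $x$} is to replace it by a subsheaf $\cA'$ with $\cA'_x = \cA_x$.

\begin{lem}\label{lem:shrink}
Let $x \in X^\gen$ and $w \in \Z$. Let $\cF \in \cD$ be finite at $x$, with $\lo_x H^k(\cF) > w$ for all $k \le 0$. If $\cA$ is a sheaf with $\hi_x\cA \le w$, then every morphism $f: \cA \to \cF$ becomes zero after shrinking $\cA$ away from $x$.
\end{lem}
\begin{proof}
Call an object of $\cD$ \emph{good} if the conclusion holds for all morphisms to it from all such $\cA$. If the outer terms of a distinguished triangle $\cF' \to \cF \to \cF'' \to$ are good, then so is $\cF$: shrink $\cA$ until $f$ lifts to $\cF'$, and shrink again to kill the lift. The object $\tau^{\ge 1}\cF$ is trivially good. It therefore suffices to show that $\cM[r]$ is good when $r \ge 0$ and $\cM$ is a sheaf, finite at $x$, with $\lo_x\cM > w$. We use induction on $r$.

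If $r = 0$, then $f(\cA)_x = f(\sigma_{\le w}\cA)_x \subset (\sigma_{\le w}\cM)_x = 0$, so we may shrink $\cA$ to $\ker f$.

If $r > 0$, choose $\cM \subset \cN$ as in Lemma~\ref{lem:efface}. Then $\cN$ has the same support as $\cM$, and by~\eqref{eqn:sigma-sub}, $\sigma_{\le w}\cN$ has the same support as $\sigma_{\le w}\cM$. So $\cN$ is finite at $x$, and $\lo_x\cN > w$. By Lemma~\ref{lem:steps}\eqref{it:lo}, $\cN/\cM$ has the same two properties. Thus $f$ factors through $(\cN/\cM)[r-1]$, which is good by induction.
\end{proof}

\section{Duality and Steps}
\label{sect:duality}

Here we compare the steps of $\cM$ and $\cM^\vee$ at a fixed point $x \in X^\gen$.

\begin{lem}\label{lem:alt}
There is an integer $\alt(x)$ such that $\lo_x\cJ = \alt(x)$ for every subscheme structure $Z$ on $\barGx$ and every subsheaf $\cJ \subset \cO_Z^\vee$ with $\cJ_x \ne 0$.
\end{lem}
\begin{proof}
The stalk $(\cO_Z^\vee)_x$ is a nonzero submodule of $E_x$, and any two nonzero submodules of $E_x$ intersect nontrivially. So~\eqref{eqn:sigma-sub} gives $\lo_x\cJ = \lo_x\cO_Z^\vee$. If $Z \subset Z'$ are two subscheme structures, then $\cO_Z^\vee \to \cO_{Z'}^\vee$ is injective at $x$. Taking $\cJ$ to be its image, we get $\lo_x\cO_Z^\vee = \lo_x\cO_{Z'}^\vee$. Finally, any two subscheme structures are contained in a third.
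\end{proof}

The dualizing complex of $Z$ induced by $\omega$ has direct image $\D\cO_Z$. By Lemma~\ref{lem:steps}\eqref{it:generic}, $\alt(x)$ is therefore the \emph{altitude} of $\barGx$ in the sense of~\cite[Definition~6.3]{a}.

\begin{prop}\label{prop:dual}
If the sheaf $\cM$ is finite at $x$ and $\cM_x \ne 0$, then
\[
\lo_x\cM + \lo_x\cM^\vee \;\le\; \alt(x) \;\le\; \hi_x\cM + \lo_x\cM^\vee.
\]
\end{prop}
\begin{proof}
We may assume that $\cM$ lives on a subscheme structure $Z$ on $\barGx$. Put $v = \lo_x\cM^\vee$ and $\cN = \sigma_{\le v}\cM^\vee$, so that $\lo_x\cN = \hi_x\cN = v$. Let $\cJ \subset \cO_Z^\vee$ be the image of $\cM \otimes \cN$ under~\eqref{eqn:pairing}. Since $\cN_x$ contains a nonzero homomorphism $\cM_x \to E_x$, we have $\cJ_x \ne 0$. Lemmas~\ref{lem:steps} and~\ref{lem:alt} now give
\[
\lo_x\cM + v \le \lo_x\cJ = \alt(x) \le \hi_x\cJ \le \hi_x\cM + v. \qedhere
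\]
\end{proof}

\section{The Staggered $t$-structure: Hom-vanishing}
\label{sect:orth}

We now state the theorem, describe its two categories by means of cohomology sheaves, and prove that they are orthogonal.

\begin{defn}
Put $\scod(x) = \cod(x) + \alt(x)$. A function $p: X^\gen \to \Z$ is \emph{monotone} if $p(x) \ge p(y)$ whenever $x \in \barGy$. It is a \emph{perversity} if both $p$ and $\bar p = \scod - p$ are monotone.
\end{defn}

For a perversity $p$, let $\dl p0$ be the full subcategory of those $\cF \in \cD$ such that
\begin{equation}\label{eqn:aisle-def}
k + \hi_x H^k(Li^*\cF) \le p(x)
\end{equation}
for all $k \in \Z$, all $x \in X^\gen$, and all subscheme structures $i: Z \hto X$ on $\barGx$. Let $\dg p0 = \D(\dl{\bar p}0)$, and put $\dl pn = \dl p0[-n]$ and $\dg pn = \dg p0[-n]$. All of these are stable under extensions, by Lemma~\ref{lem:steps}\eqref{it:hi}.

Lemma~\ref{lem:steps}\eqref{it:generic} shows that these are exactly the categories of~\cite[\S7]{a}. (There they are first defined for half-bounded complexes and then intersected with $\cD$. The result is the same, because a complex with coherent cohomology is bounded if and only if its dual is.) For an $s$-structure, the following is thus~\cite[Theorem~7.4]{a}.

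\begin{thm}\label{thm:stag}
For any almost $s$-structure on $X$ and any perversity $p$, the pair $(\dl p0, \dg p0)$ is a bounded, nondegenerate $t$-structure on $\cD$.
\end{thm}

For the rest of the paper, let $q$ be the perversity $\bar p - 1$. Then
\begin{equation}\label{eqn:pq}
\dg p1 = \D(\dl q0)
\qquad\text{and}\qquad
p(x) + q(x) + 1 = \cod(x) + \alt(x).
\end{equation}
The relation between $p$ and $q$ is symmetric, so we are free to exchange them.

\begin{prop}\label{prop:aisle}
An object $\cF \in \cD$ lies in $\dl p0$ if and only if
\begin{equation}\label{eqn:aisle}
k + \hi_x H^k(\cF) \le p(x) \qquad\text{for all $k \in \Z$ and $x \in X^\gen$.}
\end{equation}
\end{prop}
\begin{proof}
Assume~\eqref{eqn:aisle}. Since $\dl p0$ is stable under extensions, we may suppose that $\cF = \cA[-k]$ for a sheaf $\cA$. Fix $x$ and a subscheme structure $i: Z \hto X$ on $\barGx$, and put $w = p(x) - k$, so that $\hi_x\cA \le w$. It is enough to prove that $\hi_x H^{-r}(Li^*\cA) \le w$ for every $r \ge 0$.

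Represent $Li^*\cA$ by a complex $\cK$ of sheaves on $Z$, and put
\[
\cN = \cK^{-r}/d\cK^{-r-1} \supset H^{-r}(\cK),
\qquad
\cM = \cN/\sigma_{\le w}\cN.
\]
The projection $\cK^{-r} \to \cM$ defines a morphism $g: Li^*\cA \to \cM[r]$. The sheaf $\cM$ is finite at $x$, and $\lo_x\cM > w$. By Lemma~\ref{lem:shrink}, the adjoint morphism $\cA \to \cM[r]$ vanishes on a subsheaf $\cA'$ with $\cA'_x = \cA_x$. So $g$ vanishes when composed with $Li^*\cA' \to Li^*\cA$, which is an isomorphism near $x$. Hence $H^{-r}(g)_x = 0$, that is, $H^{-r}(\cK)_x \subset (\sigma_{\le w}\cN)_x$. By~\eqref{eqn:sigma-sub}, $\hi_x H^{-r}(\cK) \le w$.

Conversely, let $\cF \in \dl p0$, and suppose that~\eqref{eqn:aisle} fails for some $k$ and $x$. Put $w = p(x) - k$, $\cH = H^k(\cF)$, and $\cQ = \cH/\sigma_{\le w}\cH$. Then $\cQ_x \ne 0$, so $x \in \barGy$ for some generic point $y$ of $\supp\cQ$. Let $\cI$ be the ideal of a subscheme structure on $\barGy$, and choose $m$ with $\cI^m_y\cQ_y = 0$.

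Represent $\cF$ by a bounded-above complex $\cP$ of locally free sheaves, and now put $\cN = \cP^k/d\cP^{k-1} \supset \cH$. By the Artin--Rees lemma, $\cH \cap \cI^n\cN \subset \cI^m\cH$ for some $n \ge 1$. Thus $\cQ/\cI^m\cQ$ is a quotient of the image of $\cH$ in $\cN/\cI^n\cN$. That image is contained in $H^k(\cP/\cI^n\cP) = H^k(Li^*\cF)$, where $i$ is the inclusion of the subscheme defined by $\cI^n$. From~\eqref{eqn:aisle-def} and the monotonicity of $p$, we obtain
\[
\hi_y\cQ = \hi_y(\cQ/\cI^m\cQ) \le p(y) - k \le w.
\]
This is impossible, because $\sigma_{\le w}\cQ = 0$ and $\cQ_y \ne 0$.
\end{proof}

\begin{prop}\label{prop:hom}
If $\cF \in \dl p0$ and $\cG \in \dl q0$, then $\Hom(\cF,\D\cG) = 0$.
\end{prop}
\begin{proof}
By Proposition~\ref{prop:aisle}, both categories are stable under standard truncation. We may therefore assume that $\cF = \cA[-k]$ and $\cG = \cB[-l]$ for nonzero sheaves $\cA$ and $\cB$. We use noetherian induction on the pair $(\supp\cA, \supp\cB)$. Let $x$ be a generic point of $\supp\cA \cup \supp\cB$, and let $c = \cod(x)$. Since $\Hom(\cF,\D\cG) \simeq \Hom(\cG,\D\cF)$, we may assume by symmetry that $x \in \supp\cA$.

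Consider a morphism $f: \cA \to (\D\cB)[k+l]$. The target is finite at $x$, and its only cohomology sheaf that can be nonzero at $x$ is $\cB^\vee$, in degree $c-k-l$. If $\cB_x \ne 0$ and $c - k - l \le 0$, then Proposition~\ref{prop:dual}, \eqref{eqn:aisle}, and~\eqref{eqn:pq} give
\[
\lo_x\cB^\vee \ge \alt(x) - \hi_x\cB \ge \alt(x) - q(x) + l = p(x) + 1 - c + l > p(x) - k.
\]
So in every case Lemma~\ref{lem:shrink} applies, with $w = p(x) - k$. Thus $f$ factors through $\cA/\cA'$ for a subsheaf $\cA'$ with $\cA'_x = \cA_x$. This quotient has strictly smaller support than $\cA$, and $(\cA/\cA')[-k] \in \dl p0$ by Proposition~\ref{prop:aisle}. By induction, $f = 0$.
\end{proof}

\section{The Staggered $t$-structure: Truncation Triangles}
\label{sect:dt}

It remains to construct the triangles. The following lemma is the single step that will be repeated.

\begin{lem}\label{lem:peel}
Let $\cF \in \cD$ be finite at $x \in X^\gen$, and suppose that $k + \lo_x H^k(\cF) \le p(x)$ for some $k$. Then there is a distinguished triangle $\cF' \to \cF \to \cF'' \to$ with
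\[
\cF' \in \dl p0, \qquad \supp\cF'' \subset \supp\cF, \qquad \ell_x(\cF'') < \ell_x(\cF).
\]
\end{lem}
\begin{proof}
Take the least such $k$, and put $w = p(x) - k$. Let $\cA$ be the subsheaf of $\sigma_{\le w}H^k(\cF)$ consisting of sections supported in $\barGx$. By Section~\ref{subsect:near}, $\cA_x = (\sigma_{\le w}H^k(\cF))_x \ne 0$. The obstruction to lifting $\cA[-k] \to H^k(\cF)[-k]$ to $\tau^{\le k}\cF$ is the composite
\[
\cA \to H^k(\cF) \to (\tau^{\le k-1}\cF)[k+1].
\]
For $j < k$, the choice of $k$ gives $\lo_x H^j(\cF) > p(x) - j > w$. By Lemma~\ref{lem:shrink}, the obstruction vanishes after we shrink $\cA$ away from $x$. We obtain a morphism
\[
\cF' = \cA[-k] \to \tau^{\le k}\cF \to \cF
\]
that induces the inclusion of $\cA$ on $H^k$. Its cone $\cF''$ has cohomology $H^k(\cF)/\cA$ in degree $k$, and the same cohomology as $\cF$ in other degrees. This proves the assertions about support and length.

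Lastly, $\cA$ lies in $\cC_{\le w}$ and is supported in $\barGx$. For $y \in X^\gen \cap \barGx$ we have $k + \hi_y\cA \le p(x) \le p(y)$, so $\cF' \in \dl p0$ by Proposition~\ref{prop:aisle}.
\end{proof}

\begin{prop}\label{prop:dt}
Every $\cF \in \cD$ lies in $\dl p0 * \D(\dl q0)$.
\end{prop}
\begin{proof}
We prove this for objects supported in a closed set $Y$, by noetherian induction on $Y$. The case $Y = \varnothing$ is trivial. Otherwise, fix a generic point $x$ of $Y$ and use a second induction on $\ell_x(\cF)$. If $\ell_x(\cF) = 0$, then $\supp\cF$ is a proper subset of $Y$, and we are done.

Suppose then that $H^k(\cF)_x \ne 0$ for some $k$, and let $c = \cod(x)$. By~\eqref{eqn:dual-coh}, Proposition~\ref{prop:dual}, and~\eqref{eqn:pq},
\[
\bigl(k + \lo_x H^k(\cF)\bigr) + \bigl(c - k + \lo_x H^{c-k}(\D\cF)\bigr) \le c + \alt(x) = p(x) + q(x) + 1.
\]
So either the first bracket is at most $p(x)$, or the second is at most $q(x)$.

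The functor $\D$ preserves supports and $\ell_x$, and it exchanges $\dl p0 * \D(\dl q0)$ with $\dl q0 * \D(\dl p0)$. Replacing $(\cF,p,q)$ by $(\D\cF,q,p)$ therefore changes neither the assertion nor the inductive hypotheses, and we may assume that the first alternative holds. Lemma~\ref{lem:peel} gives $\cF \in \dl p0 * \{\cF''\}$, where the inductive hypothesis applies to $\cF''$. Hence
\[
\cF \in \dl p0 * \dl p0 * \D(\dl q0) = \dl p0 * \D(\dl q0). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stag}]
Condition~\eqref{eqn:aisle-def} shows that $\dl p{-1} \subset \dl p0$. The same inclusion for $\bar p$ gives $\dg p1 \subset \dg p0$. In view of~\eqref{eqn:pq}, Propositions~\ref{prop:hom} and~\ref{prop:dt} are the two remaining axioms of a $t$-structure.

A monotone function is bounded below by its minimum on the finitely many generic points of $X$. By~(S5) and Proposition~\ref{prop:aisle}, each $\cF \in \cD$ therefore lies in some $\dl pn$. Applying this to $\D\cF$ and $\bar p$, we find that $\cF$ also lies in some $\dg pm$. So the $t$-structure is bounded.

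If $\cF$ lies in every $\dl pn$, or in every $\dg pn$, then boundedness places it in $\dl pm \cap \dg p{m+1}$ for some $m$. Its identity morphism is then zero. So the $t$-structure is nondegenerate.
\end{proof}

\section{An Example}
\label{sect:example}

Let $\C^\times$ act by scaling on the affine line, with coordinate $z$ and generic point $\eta$. Take $\omega = \cO$, with the $s$-structure of~\cite[\S11.2]{a} and the perversity $p(\eta) = 0$, $p(0) = 1$. The skyscraper sheaf $V_n = z^{-n}\cO/z^{1-n}\cO$ has $\lo_0 V_n = \hi_0 V_n = n$ and $\D V_n \simeq V_{1-n}[-1]$. Thus $\scod(0) = 2$ and $q(0) = 0$.

Start with $\cF = z^{-2}\cO$. At $\eta$, Lemma~\ref{lem:peel} removes $\sigma_{\le 0}\cF = \cO$, leaving $z^{-2}\cO/\cO$. At the origin, it removes $V_1$, leaving $V_2$. The lemma does not apply to $V_2$ and $p$, but it does apply to $\D V_2 \simeq V_{-1}[-1]$ and $q$, and it removes that object entirely. The truncation triangle of $\cF$ is therefore
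\[
z^{-1}\cO \to z^{-2}\cO \to V_2 \to.
\]

\end{document}
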